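\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}
\newcommand{\K}{\mathsf{k}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Hp}{\mathsf{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Fib}{\mathcal{F}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

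\title[Optimal stability of bivariate monomial ideals]{The optimal stability bound for powers of bivariate monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a monomial ideal in two variables, and let $d\ge2$ be the smaller of the width and the height of its staircase. Rath and Rissner proved that for $s\ge\mu(I)(d^2-1)+1$ the staircase of $I^{s+\ell}$ arises from that of $I^s$ by inserting $\ell$ copies of certain fixed pieces. We show that $s\ge d-2$ suffices. More precisely, it suffices that $s\ge d+2-\max\{4,p\}$, where $p$ is the number of minimal generators on the bounded edges of the Newton polygon of $I$. This bound is optimal for all $2\le p\le d$, even for the weaker statement that $\mu(I^{s+\ell})$ is linear in $\ell$. As a consequence, we obtain the optimal bound $d+2-\max\{3,p\}$ for the regularity of the Rees algebra and of the fiber ring of $I$.
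\end{abstract}

\maketitle

\section{Introduction}

The number $\mu(I^n)$ of minimal generators of the powers of a monomial ideal $I\subseteq\K[x,y]$ is a linear function of $n$ for large $n$. Before that, it can be very irregular. Eliahou, Herzog, and Saem~\cite{EHS} found ideals with many generators whose squares have only nine. Abdolmaleki and Kumashiro~\cite{AK} showed that the first differences of $\mu(I^n)$ can begin with any prescribed sequence of signs. It is therefore natural to ask how long the irregular phase can last.

Rath and Rissner~\cite{RR} gave an effective answer which also describes the generators. They introduced the \emph{link} $\odot$, which joins two staircases end to end, and proved in \cite[Theorem~5.4]{RR} that
\begin{equation}\label{eq:main}
I^{s+\ell}=\C_0\odot\bigodot_{i=1}^k\bigl(\Hp_i^{\odot\ell}\odot\C_i\bigr)\qquad\text{for all }\ell\ge0
\end{equation}
once $s$ is large enough. Here the $\C_i$ and $\Hp_i$ are pieces of the staircase of $I^s$. If $d$ denotes the smaller of the width and the height of the staircase of $I$, their general bound is $s\ge\mu(I)(d^2-1)+1$. When the Newton polygon has only one bounded edge, they obtain $s\ge2(\mu(I)-2)(d-1)+1$ \cite[Corollary~5.13]{RR}. We are not aware of a later improvement.

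Sharp results have been available for ideals generated in one degree, $I=(x^qy^{d-q}\mid q\in E)$ with $0,d\in E$. The generators of $I^n$ then correspond to the sumset $nE$, and the fiber ring is the coordinate ring of a monomial curve. Gruson, Lazarsfeld, and Peskine~\cite{GLP} bound its regularity by $d+2-|E|$, and Granville and Walker~\cite{GW} determine $nE$ for $n\ge d+2-|E|$. See \cite{GG} for the relation between these two results and \cite{HT} for recent refinements. Herzog, Moradi, Rahimbeigi, and Soleyman Jahan~\cite{HMRS} bound the monomial reduction number of ideals whose generators lie on a line, and of three-generated ideals with one bounded edge. Patterns in high powers of special classes of ideals were also used by Crispin Qui\~nonez~\cite{CQ1} and Gasanova~\cite{Gas} to compute Ratliff--Rush closures.

The aim of this paper is to determine the optimal bound for arbitrary bivariate monomial ideals. Let $d\ge2$, let $p$ be the number of minimal generators of $I$ on the bounded edges of its Newton polygon, and set
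\[
s_0=d+2-\max\{4,p\},\qquad s_1=d+2-\max\{3,p\}.
\]
Thus $s_0\le d-2$ and $s_1\le d-1$. In Theorem~\ref{thm:main} we prove that \eqref{eq:main} holds for every $s\ge s_0$, where the $\C_i$ are pieces of $I^s$ and the $\Hp_i$ are pieces of $I^{s+1}$. For $s\ge s_1$, all of them are pieces of $I^s$. In particular, $\mu(I^n)$ is linear for $n\ge s_0$ (Corollary~\ref{cor:mu}). Moreover, $I^n$ is Ratliff--Rush closed for $n\ge s_0$, and the Rees algebra and the fiber ring of $I$ have regularity at most $s_1$ (Corollaries~\ref{cor:RR} and~\ref{cor:reg}). Theorem~\ref{thm:sharp} shows that $s_0$ and $s_1$ are optimal for all $2\le p\le d$.

The proof compares factorizations of a monomial through their partial sums modulo the width of an edge. Counting partial sums, and replacing a partial sum by a single generator, are ideas from the theory of sumsets, see \cite[Lemmas~2.1 and~3.2]{GW}. Dropping sign conditions on the exponents of the endpoints of an edge is Gomory's group relaxation~\cite{Gom}. Breaking ties by a monomial order, and interleaving positive and negative summands, are standard for toric ideals \cite[Chapters~5 and~6]{Stu}. The new step is a count that allows arbitrary heights above the edge as well as generators beyond its ends. It charges each factor of a long factorization to a different column in which $I$ has no generator on the boundary of its Newton polygon.

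Section~\ref{sec:prelim} recalls staircases and links. Section~\ref{sec:holes} contains the two combinatorial estimates on which everything rests (Propositions~\ref{prop:reduced} and~\ref{prop:short}). In Section~\ref{sec:edge} we use them to describe the staircase of $I^n$ along one edge. Section~\ref{sec:main} assembles the edges and derives the consequences. In Section~\ref{sec:sharp} we prove optimality and revisit the examples of~\cite{RR}.

Our arguments are specific to two variables, and we do not classify the ideals that attain the bounds.

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be a field, $R=\K[x,y]$, and $\mm=(x,y)$. We write $\G(J)$ for the set of minimal monomial generators of a monomial ideal $J$. Most of the terminology below comes from~\cite{RR}.

\begin{definition}
A nonzero monomial ideal $J$ is \emph{anchored} if $\gcd\G(J)=1$. In this case $\dist_xJ$ and $\dist_yJ$ denote the largest $x$-degree and the largest $y$-degree in $\G(J)$, and the \emph{staircase function} of $J$ is
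\[
f_J(t)\coloneqq\min\{c\mid x^ty^c\in J\},\qquad t\ge0.
\]
The \emph{link} of two anchored ideals is $J\odot J'\coloneqq y^{\dist_yJ'}J+x^{\dist_xJ}J'$.
\end{definition}

The link is associative with neutral element $R$, and $\mu(J\odot J')=\mu(J)+\mu(J')-1$. We write $J^{\odot\ell}$ for the link of $\ell$ copies of $J$. Interchanging $x$ and $y$ reverses the order of a link.

\begin{definition}
Let $J$ be anchored and $g,g'\in\G(J)$ with $\deg_xg\le\deg_xg'$. The \emph{segment} of $J$ from $g$ to $g'$ is $J[g,g']\coloneqq J:\gcd(g,g')$.
\end{definition}

\begin{remark}\label{rem:segment}
The minimal generators of $J[g,g']$ are those of $J$ from $g$ to $g'$, divided by $\gcd(g,g')$. Hence $J[g,g']$ is anchored, and it is determined by the values
\[
f_{J[g,g']}(t)=f_J(\deg_xg+t)-\deg_yg',\qquad0\le t\le\deg_xg'-\deg_xg.
\]
If $g,g',g''\in\G(J)$ are in order of increasing $x$-degree, then $J[g,g'']=J[g,g']\odot J[g',g'']$.
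\end{remark}

Every nonzero monomial ideal is a monomial multiple of an anchored one, so we only consider anchored ideals $I\ne R$. The Newton polygon of $I$ is the convex hull of the exponents of the monomials in $I$.

\begin{notation}\label{not:s}
Let $P(I)$ be the set of minimal generators at the vertices of the Newton polygon, and $P^*(I)$ the set of minimal generators on its bounded edges. These are the \emph{persistent} and the \emph{weakly persistent} generators of~\cite{RR}. We set
\[
d\coloneqq\min\{\dist_xI,\dist_yI\},\qquad p\coloneqq|P^*(I)|,\qquad h\coloneqq d+1-p\ge0,
\]
and
\begin{align*}
s_0&\coloneqq d+2-\max\{4,p\}=\min\{d-2,\,h+1\},\\
s_1&\coloneqq d+2-\max\{3,p\}=\min\{d-1,\,h+1\}.
\end{align*}
\end{notation}

If $d=1$, then $I$ has two generators and $I^n=I^{\odot n}$ for all $n$. From now on we assume $d\ge2$. Then $0\le s_1-1\le s_0\le s_1$.

\begin{lemma}\label{lem:minplus}
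Let $a=\dist_xI$. For $0\le t\le na$,
\[
f_{I^n}(t)=\min\bigl\{f_I(q_1)+\dots+f_I(q_n)\bigm|0\le q_l\le a,\ q_1+\dots+q_n=t\bigr\}.
\]
\end{lemma}

\begin{proof}
The inequality ``$\le$'' is clear. Conversely, a monomial $x^ty^c\in I^n$ is divisible by a product of $n$ minimal generators of $I$. We can raise their $x$-degrees within $[0,a]$ until they add up to $t$, and this does not increase the values of $f_I$.
\end{proof}

\section{The role of holes}\label{sec:holes}

This section is purely combinatorial. In the application, $Q$ will be the set of columns of the staircase of $I$, shifted so that a chosen edge lies over $[0,u]$. The set $E$ will consist of the columns of the weakly persistent generators.

\begin{convention}\label{conv:words}
Let $u\ge1$ and $d',d''\ge0$ be integers with $d\coloneqq d'+u+d''\ge2$, and let $Q\coloneqq\{-d',\dots,u+d''\}$. Let $E\subseteq Q$ be a set of $p$ elements that contains $0$ and $u$. The $h=d+1-p$ elements of $Q\setminus E$ are called \emph{holes}. The numbers $s_0$ and $s_1$ are given by the formulas in Notation~\ref{not:s}. All congruences are modulo $u$.

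A \emph{word} is a finite multiset of elements of $Q\setminus\{0,u\}$, its \emph{letters}. We write unions and differences of words additively, and $|X|$ is the number of letters of $X$. We set
\[
\sigma(X)\coloneqq\sum_{q\in X}q,\qquad\sigma'(X)\coloneqq\sum_{q\in X}(u-q)=|X|u-\sigma(X).
\]
The \emph{span} of $X$ is the smallest interval that contains $0$, $u$, and the letters of $X$. For $z\in Q$, let $[z]$ be the empty word if $z\in\{0,u\}$, and the word $\{z\}$ otherwise.

Finally, we fix a monomial order $\prec$ on words. That is, $\prec$ is a well-order in which the empty word is least and $X\prec Y$ implies $X+Z\prec Y+Z$. We assume that it has the following property:
\begin{enumerate}
\item[(S)] If $X$ is a nonempty word, $z\in E$ lies in the span of $X$, $z\equiv\sigma(X)$, and $X\ne\{z\}$, then $[z]\prec X$.
\end{enumerate}
\end{convention}

\begin{remark}\label{rem:reflect}
The reflection $q\mapsto u-q$ turns these data into data of the same kind, with the same $d$ and $p$. It interchanges $\sigma$ and $\sigma'$.
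\end{remark}

\begin{notation}
If the letters of a word $Y$ are listed as $q_1,\dots,q_m$, we write $Y_i\coloneqq\{q_1,\dots,q_i\}$ for its prefixes. For $1\le i\le m$ we set
\begin{align*}
L_i(Y)&\coloneqq\{z\mid z\equiv\sigma(Y_i),\ 0\le z<q_i\},\\
U_i(Y)&\coloneqq\{z\mid z\equiv\sigma(Y_i),\ q_i<z\le u\}.
\end{align*}
\end{notation}

\begin{lemma}\label{lem:count}
With this notation, the following hold.
\begin{enumerate}
\item $\sum_i|L_i(Y)|\ge\lfloor\sigma(Y)/u\rfloor$ and $\sum_i|U_i(Y)|\ge\lfloor\sigma'(Y)/u\rfloor$.
\item If $z\in L_i(Y)\cup U_i(Y)$ is not a hole, then $[z]\prec Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $z\mapsto\sigma(Y_i)-z$ is a bijection from $L_i(Y)$ to the set of multiples of $u$ in the interval $(\sigma(Y_{i-1}),\sigma(Y_i)]$. Hence
\[
|L_i(Y)|\ge\lfloor\sigma(Y_i)/u\rfloor-\lfloor\sigma(Y_{i-1})/u\rfloor.
\]
Summing over $i$ gives the first inequality in (1), and the second follows by reflection. Assertion (2) is an instance of (S), since $z$ lies in the span of $Y_i$ and $z\ne q_i$.
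\end{proof}

\begin{definition}\label{def:reduced}
A word $Y$ is \emph{reduced} if it is the least of all words $X$ with $\sigma(X)\equiv\sigma(Y)$. We set
\[
\alpha\coloneqq\max_{Y\text{ reduced}}\lfloor\sigma(Y)/u\rfloor,\qquad\beta\coloneqq\max_{Y\text{ reduced}}\lfloor\sigma'(Y)/u\rfloor.
\]
\end{definition}

Each residue class contains the sum of exactly one reduced word, and subwords of reduced words are reduced. Since the empty word is reduced, $\alpha,\beta\ge0$.

\begin{proposition}\label{prop:reduced}
We have $\alpha+\beta\le\min\{d-2,h\}=s_1-1$.
\end{proposition}

\begin{proof}
Let $Y$ and $Y'$ be reduced words at which $\alpha$ and $\beta$ are attained. We may assume that they are not both empty. List both so that they begin with their largest common subword, in the same order. All prefixes are reduced, so by Lemma~\ref{lem:count}(2) the sets $L_i(Y)$ and $U_l(Y')$ consist of holes.

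These sets are pairwise disjoint. Indeed, different prefixes are different reduced words, so their sums are incongruent. If $Y_i=Y'_l$, then $i=l$ and both prefixes end in the same letter $q_i$. In this case $L_i(Y)$ lies below $q_i$ and $U_i(Y')$ lies above it.

By Lemma~\ref{lem:count}(1), the union $Z$ of these sets has at least $\alpha+\beta$ elements. Thus $\alpha+\beta\le h$. Let $q$ be the first letter of $Y$, or of $Y'$ if $Y$ is empty. Only the sets belonging to the prefix $\{q\}$ meet the class of $q$, and they do not contain $q$. Hence $Z$ misses the three elements $0,u,q$ of $Q$, and $\alpha+\beta\le d-2$.
\end{proof}

The next proposition is the core of the paper. It says that a word which is least under a one-sided constraint is either reduced or short.

\begin{proposition}\label{prop:short}
Let $t\ge0$, and let $X$ be the least word with $\sigma(X)\equiv t$ and $\sigma(X)\le t$. Write $t=\sigma(X)+ju$. If $X$ is not reduced, then $|X|+j\le s_0$.
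\end{proposition}

\begin{proof}
Let $S\subseteq X$, and let $T\prec S$ be a word with $\sigma(T)\equiv\sigma(S)$. Then $X-S+T\prec X$, so the sum of $X-S+T$ exceeds $t$. Therefore
\begin{equation}\label{eq:exchange}
\sigma(T)\ge\sigma(S)+(j+1)u.
\end{equation}
Taking $T=\emptyset$, or $T=[z]$ and using (S), we obtain two consequences for nonempty $S\subseteq X$:
\begin{enumerate}
\item[(a)] If $\sigma(S)\equiv0$, then $\sigma(S)<-ju$.
\item[(b)] If $z$ lies in the span of $S$, $z\equiv\sigma(S)$, $S\ne\{z\}$, and $z\le\sigma(S)+ju$, then $z$ is a hole.
\end{enumerate}
Let $N\le0$ be the sum of the negative letters of $X$. In each of two cases we show that $|X|+j\le d-2$ and $|X|+j\le h+1$.

\medskip
\noindent\textbf{Case 1: $N\ge-ju$.}
Every $S\subseteq X$ satisfies $\sigma(S)+ju\ge0$. By (a), no nonempty subword of $X$ has sum $\equiv0$. So if $S\subseteq X$ is nonempty, $z\equiv\sigma(S)$, and $z\le u$, then $z<u$, and hence $z\le\sigma(S)+ju$. Thus the last condition in (b) holds automatically for $z\le u$.

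Consider the pairs $(S,T)$ with $S\subseteq X$, $T\prec S$, and $\sigma(T)\equiv\sigma(S)$. There is such a pair because $X$ is not reduced. Choose one for which $m\coloneqq|T|$ is minimal and, subject to this, $T$ is least. Then $c\coloneqq|S|\ge1$ and $\sigma(T)\equiv\sigma(S)\not\equiv0$, so $m\ge1$. List $X$ so that $X_c=S$, and list $T$ in any order.

\smallskip
\noindent\textbf{Claim.} The sums $\sigma(X_0),\dots,\sigma(X_{|X|}),\sigma(T_1),\dots,\sigma(T_{m-1})$ are pairwise incongruent.

\smallskip
The sums $\sigma(X_l)$ are pairwise incongruent, as no nonempty subword of $X$ has sum $\equiv0$. If two of the $\sigma(T_i)$ were congruent, we could delete letters from $T$, contrary to the minimality of $m$. Suppose that $\sigma(T_i)\equiv\sigma(X_l)$ with $1\le i<m$. By the minimality of $m$ we have $X_l\preceq T_i$. Since $T_i\prec T\prec X_c$, this gives $l<c$. Now $T-T_i$ and $S-X_l$ have congruent sums, so the minimality of $m$ also gives $S-X_l\preceq T-T_i$. Adding the two inequalities yields $S\preceq T$, a contradiction. This proves the claim.

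\smallskip
By the claim, $|X|+m\le u$. In particular, $c,m<u$. We have
\[
\sigma(T)-\sigma(S)<(m+d'+d'')u.
\]
Indeed, if $d'+d''>0$, this follows from $\sigma(T)-\sigma(S)\le m(u+d'')+cd'$. If $d'=d''=0$, it holds because all letters lie strictly between $0$ and $u$. Together with \eqref{eq:exchange} we get $j\le m+d'+d''-2$, and therefore $|X|+j\le d-2$.

For the second bound, consider the sets
\[
Z_1\coloneqq\bigcup_{i=1}^mL_i(T),\qquad Z_2\coloneqq\bigcup_{l=1}^cU_l(X),\qquad Z_3\coloneqq\{z_l\mid c<l\le|X|\},
\]
where $0<z_l<u$ and $z_l\equiv\sigma(X_l)$. If some $z\in L_i(T)$ were not a hole, then by Lemma~\ref{lem:count}(2) the word $T-T_i+[z]$ would be smaller than $T$ and have at most $m$ letters. This contradicts the choice of $T$. So $Z_1$ consists of holes. The sets $Z_2$ and $Z_3$ consist of holes by (b); for $Z_3$ note that $l\ge2$.

By the claim, all sets $L_i(T)$, $U_l(X)$, $\{z_l\}$ occurring here lie in different residue classes, except that $L_m(T)$ and $U_c(X)$ both lie in the nonzero class of $\sigma(S)$. A common element of these two lies in $[0,u]$, so there is at most one. Lemma~\ref{lem:count}(1) now gives
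\[
h\ge\lfloor\sigma(T)/u\rfloor+\lfloor\sigma'(S)/u\rfloor+(|X|-c)-1.
\]
Since $\sigma(T)\equiv-\sigma'(S)\not\equiv0$, we have
\[
\lfloor\sigma(T)/u\rfloor+\lfloor\sigma'(S)/u\rfloor=\frac{\sigma(T)-\sigma(S)}{u}+c-1\ge j+c
\]
by \eqref{eq:exchange}. Hence $|X|+j\le h+1$.

\medskip
\noindent\textbf{Case 2: $N<-ju$.}
Now $X$ has a negative letter. It also has a positive letter, because $\sigma(X)\ge-ju>N$. Let $m\coloneqq|X|+j$. We arrange the letters of $X$ together with $j$ copies of $u$ in a sequence $q_1,\dots,q_m$, with partial sums $t_i\coloneqq q_1+\dots+q_i$, as follows. Let $q_1$ be the largest letter of $X$. For $i\ge2$:
\begin{itemize}
\item if $t_{i-1}>0$ and a negative term is left, let $q_i$ be negative;
\item otherwise let $q_i$ be positive, and take a copy of $u$ if one is left.
\end{itemize}
This is always possible: if only negative terms are left, then $t_{i-1}>t\ge0$. Note that $q_2<0$. Since a negative term is only ever added to a positive sum,
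\begin{equation}\label{eq:lower}
t_i>\min\{q_1,\dots,q_i\}\qquad\text{for }i\ge2.
\end{equation}

Let $M\coloneqq\max\{q_1,u\}$, and let $K$ be the last index for which $q_K$ is negative or equal to $u$. We show by induction that $t_i\le M$ for $i\le K$. This is clear if $i=1$, if $q_i<0$, or if $t_{i-1}\le0$. In the remaining case, all negative terms have been used before step $i$, so $q_K=u$. Then all positive terms among $q_2,\dots,q_i$ are copies of $u$, and $t_i\le q_1+N+ju<M$.

The terms after $q_K$ are positive letters of $X$. Consequently,
\begin{equation}\label{eq:upper}
t_i>M\quad\Longrightarrow\quad i>K\ \text{ and }\ t_i>t_l\text{ for all }l<i.
\end{equation}
Put $z_i\coloneqq t_i$ if $t_i\le M$. Otherwise let $z_i$ be the integer with $z_i\equiv t_i$ and $0<z_i\le u$.

For $i\ge2$, the number $z_i$ is a hole. To see this, let $S$ consist of the letters of $X$ among $q_1,\dots,q_i$. Then $|S|\ge2$, and $z_i$ lies in the span of $S$ by \eqref{eq:lower}. Moreover, $z_i\equiv\sigma(S)$ and $z_i\le t_i\le\sigma(S)+ju$. So (b) applies.

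The numbers $z_1,\dots,z_m$ are distinct. Suppose that $z_l=z_i$ with $l<i$, and let $S$ consist of the letters of $X$ among $q_{l+1},\dots,q_i$. By \eqref{eq:upper}, either $t_l=t_i\le M$, or $t_i>t_l$ and $i>K$. In both cases $S$ is nonempty, $\sigma(S)\equiv0$, and $\sigma(S)\ge t_i-t_l-ju\ge-ju$. This contradicts (a).

Thus $z_2,\dots,z_m$ are $m-1$ distinct holes, and $m\le h+1$. They differ from $0$ and $u$, from $z_1=q_1$, and, by \eqref{eq:lower}, from $-d'<0$. These are four distinct elements of $Q$. Hence $m-1\le d-3$, that is, $m\le d-2$.
\end{proof}

\section{Staircases along one edge}\label{sec:edge}

\begin{convention}\label{conv:ideal}
Let $I$ be an anchored monomial ideal with $d\ge2$. Let $P=\{g_1,\dots,g_{k+1}\}$ satisfy $P(I)\subseteq P\subseteq P^*(I)$, where $g_i=x^{a_i}y^{b_i}$ and $a_1<\dots<a_{k+1}$. We set $u_i\coloneqq a_{i+1}-a_i$ and $v_i\coloneqq b_i-b_{i+1}$.
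\end{convention}

In this section we fix $i$ and write $u=u_i$ and $v=v_i$. Until Theorem~\ref{thm:edge} we also assume that $d=\dist_xI$. Let
\[
Q\coloneqq\{-a_i,\dots,d-a_i\},\qquad E\coloneqq\{\deg_xg-a_i\mid g\in P^*(I)\}.
\]
We measure the staircases of $I$ and $I^n$ by their heights above the lines through $g_i,g_{i+1}$ and through $g_i^n,g_{i+1}^n$, respectively:
\begin{align}
w(q)&\coloneqq f_I(a_i+q)-b_i+\tfrac vuq,&&q\in Q,\notag\\
w_n(t)&\coloneqq f_{I^n}(na_i+t)-nb_i+\tfrac vut,&&0\le t\le nu.\label{eq:wn}
\end{align}
Let $\hat w$ be the height of the boundary of the Newton polygon above the first of these lines. Then $\hat w$ is convex and nonnegative, and it vanishes on $[0,u]$. We have $w\ge\hat w$ on $Q$, with equality on $E$.

The \emph{weight} of a word is $w(X)\coloneqq\sum_{q\in X}w(q)$. We order words first by weight, then by the number of letters, then by the sum of the distances of the letters from $[0,u]$, and finally lexicographically by their vectors of multiplicities. Since $w\ge0$, this is a monomial order $\prec$.

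\begin{lemma}
The order $\prec$ has property \textup{(S)}.
\end{lemma}

\begin{proof}
Let $X$ and $z$ be as in (S). We may assume that $z\notin\{0,u\}$. By convexity,
\[
w(z)=\hat w(z)\le\max_{q\in X}\hat w(q)\le w(X).
\]
If $|X|\ge2$, it follows that $\{z\}\prec X$. Let $X=\{q\}$. Then $z\ne q$ and $z\equiv q$, and $z$ lies in the span of $\{q\}$. This forces $q\notin[0,u]$, and $z$ is strictly closer to $[0,u]$ than $q$. Again $\{z\}\prec X$.
\end{proof}

So we are in the setting of Convention~\ref{conv:words}, and $\alpha$ and $\beta$ are defined. By Proposition~\ref{prop:reduced}, $\alpha+\beta\le s_1-1\le s_0$.

A word $X$ with $\sigma(X)\equiv t$ can be completed to $n$ elements of $Q$ with sum $t$ by adding $(t-\sigma(X))/u$ copies of $u$ and $(nu-t-\sigma'(X))/u$ copies of $0$, provided that both numbers are nonnegative. As $w(0)=w(u)=0$, Lemma~\ref{lem:minplus} becomes
\begin{equation}\label{eq:program}
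w_n(t)=\min\{w(X)\mid\sigma(X)\equiv t,\ \sigma(X)\le t,\ \sigma'(X)\le nu-t\}.
\end{equation}

\begin{notation}
Dropping one or both inequalities in \eqref{eq:program} leads to three functions of $t\ge0$ that do not depend on $n$:
\begin{align*}
\lambda(t)&\coloneqq\min\{w(X)\mid\sigma(X)\equiv t,\ \sigma(X)\le t\},\\
\rho(t)&\coloneqq\min\{w(X)\mid\sigma'(X)\equiv t,\ \sigma'(X)\le t\},\\
\phi(t)&\coloneqq\min\{w(X)\mid\sigma(X)\equiv t\}.
\end{align*}
Each of $\lambda(t)$, $\rho(nu-t)$, and $\phi(t)$ is at most $w_n(t)$. The function $\phi$ has period~$u$.
\end{notation}

\begin{proposition}\label{prop:three}
Let $n\ge s_0$ and $0\le t\le nu$.
\begin{enumerate}
\item If $t\le(n-\beta)u$, then $w_n(t)=\lambda(t)$.
\item If $t\ge\alpha u$, then $w_n(t)=\rho(nu-t)$.
\item If $\alpha u\le t\le(n-\beta)u$, then $w_n(t)=\phi(t)$.
\end{enumerate}
At least one of \textup{(1)} and \textup{(2)} applies to each $t$.
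\end{proposition}

\begin{proof}
Let $Y$ be the reduced word with $\sigma(Y)\equiv t$, so that $w(Y)=\phi(t)$. If $t\ge\alpha u$, then $\sigma(Y)<(\alpha+1)u\le t+u$, and hence $\sigma(Y)\le t$. In the same way, $t\le(n-\beta)u$ implies $\sigma'(Y)\le nu-t$. In view of \eqref{eq:program}, this proves (3).

For (1), let $X$ and $j$ be as in Proposition~\ref{prop:short}. Then $w(X)=\lambda(t)$, and we need to show that $\sigma'(X)\le nu-t$. If $X=Y$, we have just seen this. Otherwise $|X|+j\le s_0\le n$, so
\[
\sigma'(X)=(|X|+j)u-t\le nu-t.
\]
Assertion (2) follows by reflection (Remark~\ref{rem:reflect}). The last assertion holds because $\alpha+\beta\le n$.
\end{proof}

\begin{remark}
In particular, $w_n(t)=\max\{\lambda(t),\rho(nu-t)\}$ for $n\ge s_0$. Let $I=(x^qy^{d-q}\mid q\in E)$ and $P=\{y^d,x^d\}$. Comparing the zeros of both sides, we find that $t\in nE$ if and only if $t$ is a sum of elements of $E$ and $nd-t$ is a sum of elements of $d-E$. This recovers the theorem of Granville and Walker \cite[Theorem~1]{GW}.
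\end{remark}

We now translate Proposition~\ref{prop:three} into links. The monomials $g_i^{n-j}g_{i+1}^j$ with $0\le j\le n$ lie on a bounded edge of the Newton polygon of $I^n$, so they are minimal generators of $I^n$.

\begin{theorem}\label{thm:edge}
In the setting of Convention~\ref{conv:ideal}, there are integers $\alpha_i,\beta_i\ge0$ with $\alpha_i+\beta_i<s_1$ and anchored ideals $\A_i,\Hp_i,\B_i$ such that the following holds for all $n\ge s_0$. With $m_j\coloneqq g_i^{n-j}g_{i+1}^j$,
\begin{gather*}
I^n[m_0,m_{\alpha_i}]=\A_i,\qquad I^n[m_{n-\beta_i},m_n]=\B_i,\\
I^n[m_j,m_{j+1}]=\Hp_i\quad\text{for }\alpha_i\le j<n-\beta_i.
\end{gather*}
In particular, $I^n[g_i^n,g_{i+1}^n]=\A_i\odot\Hp_i^{\odot(n-\alpha_i-\beta_i)}\odot\B_i$.
\end{theorem}

\begin{proof}
The assertion is symmetric in $x$ and $y$, so we may assume $d=\dist_xI$. Take $\alpha_i=\alpha$ and $\beta_i=\beta$. By Remark~\ref{rem:segment} and \eqref{eq:wn}, the staircase function of $I^n[m_j,m_{j'}]$ is
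\[
t\mapsto(j'-j)v-\tfrac vut+w_n(ju+t),\qquad0\le t\le(j'-j)u.
\]
By Proposition~\ref{prop:three}, for the three kinds of segments this equals
\[
\alpha v-\tfrac vut+\lambda(t),\qquad\beta v-\tfrac vut+\rho(\beta u-t),\qquad v-\tfrac vut+\phi(t),
\]
respectively. None of these functions depends on $n$ or $j$.
\end{proof}

\section{Minimal generating sets of powers}\label{sec:main}

We keep Convention~\ref{conv:ideal} and the notation of Theorem~\ref{thm:edge}. Since $I^n=I^n[g_1^n,g_{k+1}^n]$, linking the $k$ edges gives
\begin{equation}\label{eq:closed}
I^n=\bigodot_{i=1}^k\Bigl(\A_i\odot\Hp_i^{\odot(n-\alpha_i-\beta_i)}\odot\B_i\Bigr)\qquad\text{for all }n\ge s_0.
\end{equation}
Our main result is a regrouping of this formula.

\begin{theorem}\label{thm:main}
Let $I$, $P$ be as in Convention~\ref{conv:ideal}, and let
\[
s\ge s_0=d+2-\max\{4,|P^*(I)|\}.
\]
Put $c_0\coloneqq g_1^s$, $c_{k+1}\coloneqq g_{k+1}^s$, and $c_i\coloneqq g_i^{\beta_i}g_{i+1}^{s-\beta_i}$ for $1\le i\le k$. Let $\C_i\coloneqq I^s[c_i,c_{i+1}]$ for $0\le i\le k$. Then $\Hp_i=I^{s+1}[c_ig_i,c_ig_{i+1}]$, and
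\[
I^{s+\ell}=\C_0\odot\bigodot_{i=1}^k\bigl(\Hp_i^{\odot\ell}\odot\C_i\bigr)\qquad\text{for all }\ell\ge0.
\]
If $s\ge s_1$, then also $\Hp_i=I^s[c_ig_i/g_{i+1},c_i]$, so that all components are segments of $I^s$.
\end{theorem}

\begin{proof}
Write $\A_i'\coloneqq\A_i\odot\Hp_i^{\odot(s-\alpha_i-\beta_i)}$. By Theorem~\ref{thm:edge}, we have $I^s[g_i^s,c_i]=\A_i'$ and $I^s[c_i,g_{i+1}^s]=\B_i$. Hence
\[
\C_0=\A_1',\qquad\C_i=\B_i\odot\A_{i+1}'\quad(1\le i<k),\qquad\C_k=\B_k.
\]
The formula for $I^{s+\ell}$ is now \eqref{eq:closed} with $n=s+\ell$. The first description of $\Hp_i$ is Theorem~\ref{thm:edge} with $n=s+1$ and $j=s-\beta_i$. The second is the case $n=s$ and $j=s-\beta_i-1$, which satisfies $j\ge\alpha_i$ when $s\ge s_1$.
\end{proof}

\begin{remark}
The link points $c_i$ lie on the boundary of the Newton polygon of $I^s$, and they need not be those chosen in~\cite{RR}. They can be found without computing any power of $I$. If $d=\dist_xI$, the reduced words are the $\prec$-shortest paths from $0$ in the Cayley graph of $\mathbb Z/u_i\mathbb Z$ whose steps are the letters, and they determine $\alpha_i$ and $\beta_i$.
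\end{remark}

Counting generators in Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:mu}
For all $s\ge s_0$ and $\ell\ge0$, and in particular for all $s\ge d-2$,
\[
\mu(I^{s+\ell})=\mu(I^s)+\ell\sum_{i=1}^k(\mu(\Hp_i)-1)=\mu(I^s)+\ell\bigl(\mu(I^{s+1})-\mu(I^s)\bigr).
\]
\end{corollary}

The remaining statements of this section are symmetric in $x$ and $y$. In their proofs we assume $d=\dist_xI$, and for a given edge $i$ we use the notation of Section~\ref{sec:edge}. Recall that the Ratliff--Rush closure of $I^n$ is $\widetilde{I^n}=\bigcup_{\ell\ge0}(I^{n+\ell}:I^\ell)$.

\begin{corollary}\label{cor:RR}
For all $n\ge\max\{s_0,1\}$ we have $\widetilde{I^n}=I^n$.
\end{corollary}

\begin{proof}
Let $m$ be a monomial in $I^{n+\ell}:I^\ell$. If $\deg_xm\ge nd$, then $m\in I^n$. Otherwise $\deg_xm=na_i+t$ for some $i$ and $0\le t\le nu$. If $t\le(n-\beta)u$, then $w_{n+\ell}(t)=\lambda(t)=w_n(t)$. By \eqref{eq:wn}, $g_i^\ell m\in I^{n+\ell}$ then implies $m\in I^n$. If $t\ge\alpha u$, then $w_{n+\ell}(t+\ell u)=\rho(nu-t)=w_n(t)$, and we argue in the same way with $g_{i+1}^\ell m$.
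\end{proof}

Next we bound reduction numbers. The two-generated reduction used below goes back to Crispin Qui\~nonez~\cite{CQ2}.

\begin{corollary}\label{cor:reduction}
Let $P=P(I)$ and $\qq\coloneqq\bigl(\sum_{i\text{ odd}}g_i,\ \sum_{i\text{ even}}g_i\bigr)$. For all $n\ge s_1$,
\[
I^{n+1}=(g_1,\dots,g_{k+1})I^n\qquad\text{and}\qquad I^{n+1}=\qq I^n+\mm I^{n+1}.
\]
\end{corollary}

\begin{proof}
Let $m\in\G(I^{n+1})$, and write $\deg_xm=(n+1)a_i+t$ with $0\le t\le(n+1)u$. If $t<(n-\beta)u$, then $w_{n+1}(t)=w_n(t)$ by Proposition~\ref{prop:three}(1), so $m\in g_iI^n$. Otherwise $t-u\ge\alpha u$, because $n>\alpha+\beta$. Then $w_{n+1}(t)=w_n(t-u)$ by Proposition~\ref{prop:three}(2), so $m\in g_{i+1}I^n$. This proves the first equality. More precisely, $m=g_rm'$ with $r\in\{i,i+1\}$ and $m'\in I^n$, where
\begin{equation}\label{eq:position}
na_i\le\deg_xm'\le na_{i+1}\qquad\text{and}\qquad\deg_xm'<na_{r+1}\ \text{ if }r\le k.
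\end{equation}

For a monomial regarded as an element of $I^N$, let $\varepsilon_e$ be its height above the line through $g_e^N$ and $g_{e+1}^N$, and let $\delta\coloneqq\min_e\varepsilon_e$. The functions $\varepsilon_e$ are nonnegative and additive in products. For $N\ge1$ and $x$-degree at most $Nd$, the minimum is attained at $e$ if and only if the $x$-degree lies in $[Na_e,Na_{e+1}]$. Thus $\delta(m)=\varepsilon_i(m)=\varepsilon_i(m')=\delta(m')$.

Order $\G(I^{n+1})$ by decreasing $\delta$, and break ties by increasing $x$-degree. Modulo $\qq I^n$, the monomial $m$ is congruent to $-\sum_lg_lm'$, where $l\ne r$ runs over the indices of the same parity as $r$. For each such $l$ we have $\delta(g_lm')\ge\delta(m')=\delta(m)$. If $l<r$, then $\deg_x(g_lm')<\deg_xm$. If $l\ge r+2$, then $\delta(g_lm')>\delta(m)$. Indeed, for each $e$, either $\varepsilon_e(g_l)>0$, or $e\ge l-1\ge r+1$, in which case $\varepsilon_e(m')>\delta(m')$ by \eqref{eq:position}.

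So each $g_lm'$ either lies in $\mm I^{n+1}$ or is a minimal generator that precedes $m$. By induction, $m\in\qq I^n+\mm I^{n+1}$.
\end{proof}

Let $\Rees(I)=\bigoplus_nI^nR_\mm$ be the Rees algebra and $\Fib(I)=\bigoplus_nI^n/\mm I^n$ the fiber ring. For a standard graded algebra $S$, the regularity $\reg S$ is the largest number $n+j$ with $H^j_{S_+}(S)_n\ne0$. It does not change when we enlarge $\K$, so we may take $\K$ infinite. We use the following result of Rossi, D.~T.~Trung, and N.~V.~Trung.

\begin{fact}[{\cite[Theorem~2.4]{RTT}}]\label{fact:RTT}
Let $J$ be an ideal of finite colength in a two-dimensional regular local ring which is not a parameter ideal. Let $r$ be its reduction number with respect to any minimal reduction, and let $s^*\ge1$ be least such that $\widetilde{J^n}=J^n$ for all $n\ge s^*$. Then the Rees algebra of $J$ has regularity $\max\{r,s^*\}$.
\end{fact}

\begin{corollary}\label{cor:reg}
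Both $\reg\Rees(I)$ and $\reg\Fib(I)$ are at most $d+2-\max\{3,|P^*(I)|\}=s_1$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:reduction} and Nakayama's lemma, $\qq R_\mm$ is a minimal reduction of $IR_\mm$ with reduction number at most $s_1$. The bound for $\Rees(I)$ follows from Corollary~\ref{cor:RR} and Fact~\ref{fact:RTT}; if $I$ is a parameter ideal, the regularity is $0$.

Let $\Fib=\Fib(I)$ and $H^j=H^j_{\Fib_+}(\Fib)$, and let $\xi,\eta\in\Fib_1$ be the classes of the generators of $\qq$. By Corollary~\ref{cor:reduction}, $\Fib_{n+1}=(\xi,\eta)\Fib_n$ for $n\ge s_1$. Hence $H^j=0$ for $j>2$, and $H^2_n$ consists of the \v Cech classes $\zeta/(\xi\eta)^l$ with $l\ge1$ and $\zeta\in\Fib_{n+2l}$. For $n\ge s_1-1$ we have $\zeta\in(\xi,\eta)^{2l-1}\subseteq(\xi^l,\eta^l)$. So $H^2_n=0$ for $n\ge s_1-1$.

Let $n\ge s_0$. By Theorem~\ref{thm:edge}, for each $m\in\G(I^n)$ there is $g\in P$ with $g^\ell m\in\G(I^{n+\ell})$ for all $\ell$: take $g=g_i$ if $m$ belongs to $\A_i$ or to a copy of $\Hp_i$, and $g=g_{i+1}$ if it belongs to $\B_i$. Since $H^0$ is spanned by classes of monomials, $H^0_n=0$.

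By the Grothendieck--Serre formula \cite[Theorem~4.4.3]{BH}, the difference between $\mu(I^n)$ and the Hilbert polynomial of $\Fib$ at $n$ is $\sum_j(-1)^j\dim_\K H^j_n$. It vanishes for $n\ge s_0$ by Corollary~\ref{cor:mu}. As $s_0\ge s_1-1$, we conclude that $H^1_n=0$ for $n\ge s_0$. Altogether, $\reg\Fib\le s_1$.
\end{proof}

For ideals generated in one degree, the bound for $\Fib(I)$ is the bound of~\cite{GLP} for monomial curves.

\section{The bounds in examples}\label{sec:sharp}

Any decomposition of the form \eqref{eq:main} makes $\mu(I^{s+\ell})$ linear in $\ell\ge0$. The next theorem therefore shows that Theorem~\ref{thm:main} is optimal, however the components are chosen. The ideals themselves are familiar, see \cite{GW} and~\cite{HMRS}.

\begin{theorem}\label{thm:sharp}
For all $2\le p\le d$ there is an anchored ideal $I$ with these invariants such that
\begin{enumerate}
\item $\mu(I^{s+\ell})$ is not linear in $\ell\ge0$ for any $0\le s<s_0$, and
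\item $\reg\Rees(I)=\reg\Fib(I)=s_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $p\le3$, so that $s_0=d-2$ and $s_1=d-1$. Take
\[
I=(y^b,xy^{b-1},x^d),\qquad\text{with }b=d+1\text{ if }p=2\text{ and }b=d\text{ if }p=3.
\]
Then $|P^*(I)|=p$. Since $(y^b)^{d-1}x^d$ divides $(xy^{b-1})^d$, the ideal $I^n$ is generated by the monomials
\[
(y^b)^{n-i-j}(xy^{b-1})^i(x^d)^j=x^{i+jd}y^{b(n-j)-i},\qquad0\le i<d,\quad0\le j\le n-i.
\]
Their $x$-degrees are distinct, and their $y$-degrees decrease strictly as the $x$-degrees increase. So all of them are minimal generators, and
\begin{equation}\label{eq:diff}
\mu(I^{n+1})-\mu(I^n)=\min\{n+2,d\}.
\end{equation}
This proves (1). It also shows that the first relation among the three generators of $\Fib(I)$ has degree $d$, so $\reg\Fib(I)\ge d-1$. In particular, $(xy^{b-1})^{d-1}\notin(y^b,x^d)I^{d-2}$. Thus $\reg\Rees(I)\ge d-1$ by Fact~\ref{fact:RTT}.

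Now let $p\ge4$, so that $s_0=s_1=d+2-p$. Take
\[
I=(x^qy^{d-q}\mid q\in E),\qquad E=\{0,1,\dots,p-3\}\cup\{d-1,d\}.
\]
For $n\ge2d$, every integer in $[0,nd/2]$ is a sum of $n$ elements of $\{0,1,d\}$. By symmetry, every integer in $[nd/2,nd]$ is a sum of $n$ elements of $\{0,d-1,d\}$. Hence $I^n=\mm^{nd}$ and $\mu(I^n)=nd+1$ for large $n$.

Let $n=s_0-1=d+1-p\ge1$. A sum of $n$ elements of $E$ is at most $(n-1)d+p-3$ if some summand is at most $p-3$. Otherwise it is at least $n(d-1)=(n-1)d+p-1$. So $(n-1)d+p-2\notin nE$, and $\mu(I^n)<nd+1$. This proves (1). The Grothendieck--Serre formula gives $H^1_{\Fib_+}(\Fib(I))_n\ne0$, so $\reg\Fib(I)\ge s_1$. Finally, $\widetilde{I^n}\supseteq\mm^{nd}\supsetneq I^n$, so $\reg\Rees(I)\ge s_1$ by Fact~\ref{fact:RTT}.

In both cases the reverse inequalities are Corollary~\ref{cor:reg}.
\end{proof}

\begin{remark}
The only value not covered is $p=d+1$, where $s_0\le1$. In this case there are no holes, so all $w_n$ vanish and \eqref{eq:main} holds already for $s=0$.
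\end{remark}

The number $p$ in our bound cannot be replaced by $\mu(I)$. In fact, $d-2$ is optimal for every value $3\le\mu(I)\le d+1$.

\begin{example}
For $\Lambda\subseteq\{2,\dots,d-1\}$ let
\[
I=(y^{2d},xy^{2d-2},x^d)+(x^qy^{2d-2q+1}\mid q\in\Lambda),
\]
so that $\mu(I)=3+|\Lambda|$. Give $x$ degree $2$ and $y$ degree $1$. The first three generators form $P^*(I)$ and have degree $2d$, while the others have degree $2d+1$. So the number $\nu(n)$ of minimal generators of $I^n$ of degree $2dn$ is the size of the sumset $n\{0,1,d\}$, and it satisfies the recursion \eqref{eq:diff}.

Suppose that \eqref{eq:main} holds for some $s$, where $\Hp_i$ has width $u_i$ and height $v_i$. The copies of $\Hp_i$ are then translates of each other in a direction of degree $0$. Hence $\nu(s+\ell)$ is linear in $\ell$, which forces $s\ge d-2$.
\end{example}

\begin{example}
The ideal
\[
I=(y^{10},xy^9,x^2y^5,x^4y^4,x^5y^3,x^6y^2,x^{12}y,x^{15})
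\]
of \cite[Example~5.21]{RR} has $d=10$ and $P^*(I)=\{y^{10},x^2y^5,x^6y^2,x^{15}\}$. Thus $s_0=s_1=8$, whereas the method of~\cite{RR} starts at $s=241$. It is computed there that $\mu(I^{241+\ell})=1688+7\ell$. By Corollary~\ref{cor:mu}, it follows that $\mu(I^n)=7n+1$ for all $n\ge8$.

This is the second of the four test ideals in \cite[Section~6]{RR}. The parameters listed there give the following comparison.
\[
\begin{array}{l|rrrr}
&I_1&I_2&I_3&I_4\\\hline
s\text{ used in \cite{RR}}&45&241&989&2064\\
\text{upper bound for }s_0&5&8&7&22
\end{array}
\]
\end{example}

\end{document}
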